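\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\wa}{\mathsf a}
\newcommand{\wb}{\mathsf b}
\newcommand{\wpp}{\mathsf p}
\newcommand{\wdd}{\mathsf d}

\title{Measurable Centralizers of Interval Exchange Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which countable groups occur as the group of all Lebesgue measure preserving transformations commuting with an ergodic interval exchange transformation $T$. They are exactly the virtually abelian groups with a central element of infinite order, and any such element can play the role of $T$.

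The examples are minimal and mildly mixing. When the group is abelian, for instance $\Z^2$, $\Q$ or $\bigoplus_{\mathbb N}\Z$, at most $440$ intervals are needed.
\end{abstract}

\maketitle

\section{Introduction}

A bijection $T$ of $[0,1)$ is an interval exchange transformation (IET) if $[0,1)$ is a finite union of half-open intervals on each of which $T$ is a translation. The IETs form a subgroup $\mathbb G$ of $\Aut(\mu)$, the group of invertible transformations preserving Lebesgue measure $\mu$, taken modulo null sets. An IET therefore has two centralizers.

\begin{defi}
We write $C(T)$ for the centralizer of $T$ in $\mathbb G$, and $C_\mu(T)$ for its centralizer in $\Aut(\mu)$. The latter is the \textit{measurable centralizer} of $T$.
\end{defi}

The first of these groups is well understood. Novak \cite[Proposition~5.3]{Novak} showed that $\langle T\rangle$ has finite index in $C(T)$ whenever $T$ is minimal and the number of discontinuities of $T^n$ grows linearly. Bernazzani \cite{Bern} gave conditions under which $C(T)=\langle T\rangle$; they hold for almost every IET with an irreducible permutation which is not of rotation type.

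The second group is an invariant of measurable isomorphism, and much less is known about it. Del Junco \cite{dJ83} found IETs with $C_\mu(T)=\langle T\rangle$. At the other extreme, Veech \cite{Veech} proved that almost every IET is rigid, which makes $C_\mu(T)$ uncountable. In view of Novak's theorem, one might expect a countable $C_\mu(T)$ to be virtually cyclic when $T$ is ergodic, and we know of no earlier example to the contrary. We will show that this is far from true. Recall that $T$ is \textit{mildly mixing} if $\liminf_{m\to\infty}\mu(B\triangle T^{-m}B)>0$ whenever $0<\mu(B)<1$. This implies weak mixing.

\begin{thm}\label{thm:abelian}
Every countable abelian group with an element of infinite order is isomorphic to $C_\mu(T)$ for some minimal, mildly mixing exchange $T$ of at most $440$ intervals.
\end{thm}

\noindent This is the abelian case of our main result, Theorem \ref{thm:main}, which classifies all countable measurable centralizers of ergodic IETs. We have not tried to optimize the number of intervals.

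Since roots of $T$ commute with $T$, we can also prescribe them. By contrast, most IETs have no roots in $\mathbb G$ \cite{BernRoots}.

\begin{thm}\label{thm:roots}
Let $\mathcal N$ be a nonempty set of positive integers closed under taking divisors and least common multiples. There is a mildly mixing IET which has an $n^{\text{th}}$ root in $\Aut(\mu)$ if and only if $n\in\mathcal N$. These roots are unique, and the IET is not the time-one map of a measurable flow, even when $\mathcal N=\mathbb N$.
\end{thm}

\section{Centralizers in $\Aut(\mu)$}

Here we state the main result, compare it with earlier work, and reduce it to two statements which are proved later.

An ergodic IET has finite rank in the sense of Rokhlin towers. For a transformation $T$ of rank one, King's weak closure theorem \cite{King86} says that $C_\mu(T)$ is the closure of $\langle T\rangle$, so a countable centralizer equals $\langle T\rangle$. For mixing transformations of finite rank, $\langle T\rangle$ has finite index in $C_\mu(T)$ \cite{King88}; see also \cite{KT}. The work closest to ours is that of Kwiatkowski and Lacroix \cite{KL}. They constructed finite rank transformations for which the closure of $\langle T\rangle$ has any given index in $C_\mu(T)$, including infinity. In their examples this closure is already uncountable.

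\begin{thm}\label{thm:main}
Let $G$ be a countable group and let $z\in G$. The following are equivalent.
\begin{enumerate}
\item There are an ergodic IET $T$ and an isomorphism $G\to C_\mu(T)$ sending $z$ to $T$.
\item $G$ is virtually abelian, and $z$ is central and has infinite order.
\end{enumerate}
If these hold and $z$ lies in an abelian normal subgroup of index $q$, then $T$ can be taken to be a minimal, mildly mixing exchange of at most $110q^2(5q^2-1)$ intervals.
\end{thm}

Our contribution is the implication $(2)\Rightarrow(1)$. The converse follows quickly from classical results, and we include it for completeness.

\begin{prop}\label{prop:necessary}
If $T\in\Aut(\mu)$ is ergodic and has finite maximal spectral multiplicity, then $C_\mu(T)$ is virtually abelian.
\end{prop}
\begin{proof}
The operators on $L^2(\mu)$ commuting with $T$ form a finite product of matrix algebras over commutative rings, so they satisfy a polynomial identity. Two distinct elements of $C_\mu(T)$ agree on a $T$-invariant set, which must be null. Their graphs thus carry mutually singular measures, so the operators induced by the elements of $C_\mu(T)$ are linearly independent. Hence the complex group algebra of $C_\mu(T)$ satisfies a polynomial identity. A group with this property is virtually abelian, by a theorem of Isaacs and Passman \cite{IP}, \cite[Chapter~5]{Passman}.
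\end{proof}

Now assume (2), and fix an abelian normal subgroup $A\ni z$ of finite index $q$. In Section \ref{sec:construction} we construct an IET $T$ with at most $110q^2(5q^2-1)$ intervals and a homomorphism $g\mapsto S_g$ from $G$ to $C_\mu(T)$ with $S_z=T$. We give $\Aut(\mu)$ its weak topology, that of convergence in measure.

\begin{thm}\label{thm:discrete}
$T$ is mildly mixing, and $g\mapsto S_g$ is injective with discrete image.
\end{thm}

\begin{thm}\label{thm:dense}
The image of $g\mapsto S_g$ is dense in $C_\mu(T)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The spectral multiplicity of an ergodic IET is at most its number of intervals \cite{Os}, so Proposition \ref{prop:necessary} gives $(1)\Rightarrow(2)$. A discrete subgroup of a Hausdorff group is closed, so Theorems \ref{thm:discrete} and \ref{thm:dense} give $(2)\Rightarrow(1)$. An ergodic IET is minimal, because every IET splits into periodic and minimal components which are finite unions of intervals.
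\end{proof}

\begin{cor}
The countable measurable centralizers of ergodic finite rank elements of $\Aut(\mu)$ are exactly the groups in Theorem \ref{thm:main}. Every countable virtually abelian group $H$ is isomorphic to $C_\mu(T)/\langle T\rangle$ for a mildly mixing IET $T$.
\end{cor}
\begin{proof}
Rank bounds spectral multiplicity, so Proposition \ref{prop:necessary} applies to the first claim. For the second, take $G=\Z\times H$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:abelian} and \ref{thm:roots}]
The first is the case $q=1$. For the second, let $G\subseteq\Q$ be generated by the numbers $1/n$ with $n\in\mathcal N$, and let $z=1$. A flow would give a nontrivial continuous homomorphism from $\mathbb R$ to the discrete group $C_\mu(T)$.
\end{proof}

The idea of the construction is as follows. At each stage the space is divided into two parts, and the elements of $A$ act on these parts by different powers of $T$. One part is \textit{stirred}, so that no power of $T$ in a long range is close to the identity there. It is then \textit{tied} to half of the other part, in such a way that a single power of $T$ can imitate a pair of powers only if the pair comes from $G$. Stirring gives discreteness, and tying gives density.

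\section{First Return Maps}\label{sec:return}

This section shows that certain operations on words can be carried out by inducing an IET. We use the bipartite IETs and staircase moves of Delecroix and Ulcigrai \cite{DU}, which go back to \cite{FZ}. The moves correspond to the Dehn twists in Penner's construction \cite{Penner}.

Let $\Gamma$ be a finite simple graph whose edges join black vertices to white ones. At each vertex $v$, fix a cyclic permutation $\sigma_v$ of the edges at $v$ and a weight $x_v\geq0$. For an edge $\xi$ with black end $v$ and white end $u$, let $I_\xi$ be a copy of $[0,x_v+x_u)$, divided into $I_{\xi,v}=[0,x_v)$ and $I_{\xi,u}=[x_v,x_v+x_u)$. Let $\Psi_x$ translate $I_{\xi,v}$ to the right end of $I_{\sigma_v\xi}$, and $I_{\xi,u}$ to the left end of $I_{\sigma_u\xi}$. This is a bijection of $\bigsqcup I_\xi$.

Our map $T$ will be a tower over $\Psi_x$ of total length one, whose height is constant on each $I_{\xi,v}$. Laying the levels end to end, with each $I_\xi$ in one piece, makes $T$ an IET. Let $\omega(\xi,v)$ be the word whose letters are the successive levels over $I_{\xi,v}$. Going once around $v$, put
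$$\Omega(\xi,v)=\omega(\xi,v)\,\omega(\sigma_v\xi,v)\cdots\omega(\sigma_v^{-1}\xi,v).$$
As a cyclic word this does not depend on $\xi$. We call it the \textit{word of $v$}. Let $h_v$ be its length and $C_v$ the union of its levels. Then $\mu(C_v)=x_vh_v$.

\begin{lem}\label{lem:twist}
Suppose that $x_v\geq k\sum_{u\sim v}x_u$, and let $x'$ be obtained by subtracting $k\sum_{u\sim v}x_u$ from $x_v$. Then $\Psi_{x'}$ is a first return map of $\Psi_x$, and $T$ is a tower over $\Psi_{x'}$. If each new level is named after the old level containing it, the only words which change are
$$\omega(\xi,u)\longleftarrow\Omega(\xi,v)^k\,\omega(\xi,u),\qquad\text{for the edges $\xi=\{v,u\}$ at $v$}.$$
\end{lem}
\begin{proof}
We may assume that $k=1$ and, by symmetry, that $v$ is black. Remove a piece of length $D=\sum_{u\sim v}x_u$ from the right end of each $I_\xi$ with $\xi=\{v,u\}$. The interval $[0,x_v-D)$ is mapped directly to the right end of the shortened $I_{\sigma_v\xi}$. The interval $[x_v-D,x_v-D+x_u)$ travels once around $v$ through the removed pieces, moving to the right at each step by the weight of a neighbor of $v$. It thus arrives at $I_{\xi,u}$, and then goes to the left end of $I_{\sigma_u\xi}$. These trips have total length $D\deg v$, so they cover the removed pieces.
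\end{proof}

We call this \textit{twisting $v$ with exponent $k$}. The effect on words does not depend on $x$, so we may choose a sequence of twists first and $x$ afterwards. The levels at any time refine those at earlier times. A \textit{coloring} is a finite-valued function which is constant on the levels at some time. A coloring $\chi$ turns any later word $W$ into a word of colors $\chi W$.

The map $T$ sends each level of the word of $v$ to the cyclically next one, except on a set of total measure at most $\sum_{u\sim v}x_u$. Suppose that $v$ will be twisted with exponent $k$ before any of its neighbors is twisted. Then this sum is at most $x_v/k$, and so
\begin{equation}\label{eq:follow}
\parbox{0.85\textwidth}{outside a proportion $2m/(kh_v)$ of $C_v$, the map $T^j$ advances the level by $j$ for every $|j|\leq m$.}
\end{equation}

We now fix $\Gamma$. Start with the complete graph on $5q^2$ numbered vertices, called \textit{cells}, and order the edges at each cell by the number of the other end. Subdivide every edge by a vertex called a \textit{connector}. In every corner between consecutive edges, at cells and at connectors, insert a pair of edges leading to two new leaves. All initial heights are $2$, except that the word of the second leaf of each pair has length $3$. With $N=5q^2$, there are $2N(N-1)$ corners and $5N(N-1)$ edges. Hence there are $22N(N-1)=110q^2(5q^2-1)$ initial levels.

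Let $\chi_0$ be the coloring by initial levels. Consecutive letters of any word have different $\chi_0$-colors. The lengths of the words of two paired leaves always differ by one.

At each time some cells are declared \textit{occupied}, meaning that we still need their words. The symbol $*$ stands for an unspecified letter.

\begin{lem}\label{lem:operation}
Choose some occupied cells (sources) and some unoccupied cells (targets). For each target choose a nonempty set of sources, and let $W_1,\dots,W_s$ be their words, in order, read from any starting points. There is $b_0$ such that, for all $k,N\geq1$ and all $b_i,b_i',b_i''\geq b_0$ (depending on the target), a sequence of twists gives every target the word
$$\prod_{i=1}^s\big({*}^{b_i}\,W_i^k\,{*}^{b_i'}\big)^N{*}^{b_i''}.$$
Each source is twisted with exponent $k+1$ before its neighbors are twisted. The other occupied cells are not affected.
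\end{lem}
\begin{proof}
The word of a cell or connector $v$ is a product of \textit{gaps}, one for each corner. A gap consists of $\omega(\xi,v)$, where $\xi$ does not lead to a leaf, followed by the words of the next two edges. A twist at the other end of $\xi$ inserts a word in front of this gap. By twisting the two leaves in the corner, whose words have consecutive lengths, we can give the gap any sufficiently large length.

Do this for all gaps of the targets and of the connectors joining them to their sources. Then twist the sources with exponent $k+1$. Read from the edge leading to the target, the word of such a connector consists of a gap, a rotation of $W_i^{k+1}$, and another gap. This is ${*}^{b_i}W_i^k{*}^{b_i'}$ if the gaps were chosen suitably. Finally, twist these connectors with exponent $N$.
\end{proof}

Afterwards the targets are occupied and the sources are not. We need one variant. Fix a pair of leaves at a target $v$, with edges $\xi$ and $\sigma_v\xi$ and words $\wpp$ and $\wpp'$. Write $\Omega(\xi,v)=\wa\wb$, where $\wa=\omega(\xi,v)$. To \textit{load} $v$ with $W$ is to arrange that
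\begin{equation}\label{eq:load}
\wa={*}^{\lambda},\qquad \wb={*}^{b}W^k{*}^{b},\qquad \wpp={*}^{\pi},\qquad\wpp'={*}^{\pi+1}.
\end{equation}
When $N=1$, any of the targets with a single source can be loaded instead, with $\lambda,\pi,b$ independent of $k$ and of the target. Indeed, adjusting a gap in another corner and twisting $v$ once gives $|\wpp|$ any large value. Twisting the first leaf once then gives $|\wa|$ any large value. Now set $|\wpp|$ again, and proceed as in the lemma, adjusting only the gaps of the connector.

\section{Shifts of Words}

We index words periodically and write $W[s](i)=W(i+s)$. For two words of the same length, $\bar d$ denotes the proportion of positions at which they differ. A \textit{bundle} is a family $W=(W^\alpha)$ of $q$ words of the same length. Operations on a bundle are performed on all its words with the same parameters.

One \textit{round of stirring} a loaded cell consists of twisting the cell with exponent $2$, and then its two chosen leaves with exponents $1$ and $2$. By Lemma \ref{lem:twist}, the effect is
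$$\wpp\leftarrow(\wa\wb)^2\wpp,\quad \wpp'\leftarrow(\wb\wa)^2\wpp',\qquad\text{followed by}\qquad \wa\leftarrow\wpp\wa,\quad\wb\leftarrow\wpp'^{\,2}\wb.$$
The \textit{threshold} $m_*$ is the length of $\wpp$ after one round. We take $k$ in \eqref{eq:load} so large that $m_*\geq10(\lambda+\pi+1)$. The next lemma adapts the one-step slip used by del Junco \cite{dJ78} for Chacon's transformation. Put $c=10^{-4}$.

\begin{lem}\label{lem:stir}
Let $Z$ be a bundle of length $L$ obtained by stirring, with letters named after the levels at the time of loading. Let $m_*\leq m\leq L/2$.
\begin{enumerate}
\item Every interval of $130m$ integers contains $i$ and $i'$ such that
$$Z^\alpha(i+j)=Z^\alpha(i'+j),\qquad Z^\alpha(i+m+j)=Z^\alpha(i'+m+j+1)$$
for all $\alpha$ and all $0\leq j<m/20$. All these positions lie in the interval.
\item Let $\chi$ be a coloring of these letters which refines $\chi_0$. For all $\alpha,\alpha'$, the words $\chi Z^\alpha$ and $\chi Z^{\alpha'}[m]$ differ on a proportion at least $c$ of every such interval. In particular, $\bar d(\chi Z^\alpha,\chi Z^{\alpha'}[s])\geq c$ whenever $\operatorname{dist}(s,L\Z)\geq m_*$.
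\end{enumerate}
\end{lem}
\begin{proof}
Let $\wdd$ and $\wdd'$ be the initial values of $\wpp\wa$ and $\wa\wpp'$, so that $|\wdd'|=|\wdd|+1$. Each substitution adds the same prefix to $\wpp\wa$ and $\wa\wpp'$. Hence at all times $\wpp\wa=U\wdd$ and $\wa\wpp'=U\wdd'$ for some word $U$.

Let $\pi_t=|\wpp|$ and $h_t=|\wa\wb|$ after round $t$. Then $\pi_t=\pi_{t-1}+2h_{t-1}$ and $h_t=h_{t-1}+3\pi_t+2$. It follows that $h_t\leq3.6\pi_t$ and $\pi_{t+1}\leq9\pi_t$. So there is a round $t$ with $\pi_t/5\leq m\leq9\pi_t/5$. In terms of the words halfway through that round, the word $\wa\wb$ at its end begins with $F=\wpp\wa\wpp'\wpp'$. Now $F$ contains $U\wdd\wpp'$ at position $0$ and $U\wdd'\wpp'$ at position $\pi_t$. We have $|U|\geq\pi_t-|\wdd|$ and $|\wdd|+1\leq\pi_t/10$. Therefore at least $\pi_t/10\geq m/20$ consecutive positions of $U$ in $U\wdd\wpp'$ are carried into $\wpp'$ by adding $m$. These positions, together with their translates by $\pi_t$, satisfy the identities in (1).

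It remains to find $F$ in every interval of length $130m\geq26\pi_t$. This is clear if $t$ is the last round. Otherwise, consider the words halfway through round $t+1$. Both $\wpp$ and $\wpp'$ then contain $F$, and $Z^\alpha$ consists of copies of these two words separated by subwords of powers of $\wa\wb$. An interval of length $2(\pi_{t+1}+1)+2h_t\leq26\pi_t$ therefore contains $\wpp$, $\wpp'$ or $\wa\wb$, and hence $F$.

For (2), the word $\chi Z^\alpha$ has equal colors at $i+j$ and $i'+j$. The colors of $\chi Z^{\alpha'}[m]$ there belong to consecutive letters, so they are different. This gives at least $m/40$ disagreements in the interval. The last claim follows by averaging, interchanging $\alpha$ and $\alpha'$ if necessary.
\end{proof}

Suppose that $W'$ is made of stars and copies of $W$. Each position in one of the copies \textit{lies over} a position of $W$.

\begin{defi}
The shift $s$ on $W'$ \textit{lies over} the random shift $s_0$ on $W$, with error $\eta$, if the following holds up to total variation $\eta$. For a uniformly random position $i$ of $W'$, the pair $(i,i+s)$ lies over $(\phi,\phi+s_0)$, where $\phi$ is a uniformly random position of $W$ independent of $s_0$.
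\end{defi}

This depends only on where the copies are placed. For bundles it therefore gives
\begin{equation}\label{eq:average}
\bar d(\chi' W'^{\alpha},\chi W'^{\alpha'}[s])=\mathbb E\,\bar d(\chi' W^{\alpha},\chi W^{\alpha'}[s_0])+O(\eta).
\end{equation}
We will often use the simplest case without comment: if stars are rare and the copies come in runs much longer than $|s|$, then $s$ lies over $s$ with small error.

The next lemma describes tying. Note that the length of $V'$ does not depend on $a$.

\begin{lem}\label{lem:tie}
Let $V$ have length $L$. Fix integers $N,B\geq1$ and $a,w$, and a large multiple $b$ of $L$. Put $R=kL+2b$ and
$$V'=\big({*}^b\,V^k\,{*}^{b-a}\big)^N{*}^{b+Na-w},\qquad\text{so that }|V'|=NR+b-w.$$
Given $|s|\leq BR$, choose $x$ uniformly in $[0,N)$ and define integers $e,\nu$ by
$$\lfloor x+s/R\rfloor=\lfloor x\rfloor+e+\nu N,\qquad 0\leq\lfloor x\rfloor+e<N.$$
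For $|s'|\leq B$, the shift $s+s'$ on $V'$ lies over the shift $s+s'+ea+\nu w$ on $V$. The error tends to zero as $k\to\infty$, uniformly in $s$ and $s'$. If $s=fR$ with $f\in\Z$, then $e+\nu N=f$, and $\nu\neq0$ with probability $\min(1,|f|/N)$.
\end{lem}
\begin{proof}
Number the runs of $V$ from $0$ to $N-1$, and couple the random position $i$ with $x$ so that $i/R=x+o(1)$. With probability $1-o(1)$, the position $i$ lies in run $u=\lfloor x\rfloor$, and $i+s+s'-\nu|V'|$ lies in run $u+e$. A position $i$ in run $u$ lies over $i-u(R-a)-b\equiv i+ua\pmod L$. Since $|V'|\equiv-w\pmod L$, the two positions of $V$ differ by $s+s'+ea+\nu w$. The triple $(u,e,\nu)$ is constant on each of at most $2N$ intervals, and $i$ is equidistributed modulo $L$ on each of them, up to $O(L)$ positions. This gives the independence. The last sentence is immediate.
\end{proof}

\section{The Construction}\label{sec:construction}

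\subsection*{Group data}
Bundles will be indexed by $G/A$. Choose coset representatives $\gamma_\alpha$ with $\gamma_1=1$, and put $\tau(g,\alpha)=\gamma_{g\alpha}^{-1}g\gamma_\alpha\in A$. Then $\tau(gh,\alpha)=\tau(g,h\alpha)\tau(h,\alpha)$, and $\tau(\cdot,\alpha)$ is an automorphism of $A$ fixing $z$.

Choose finitely generated subgroups $\langle z\rangle=G_0=G_1\subseteq G_2\subseteq\cdots$ with union $G$, such that $G_2$ contains every $\gamma_\alpha$ and $G_{n-1}=G_{n+1}$ for infinitely many $n$. The groups $A_n=A\cap G_n$ are finitely generated and normal in $G$. Choose $y_0=z,y_1,y_2,\dots$ and integers $0=J_0=J_1<J_2\leq J_3\leq\cdots$ with $A_n=\langle y_0,\dots,y_{J_n}\rangle$. For $n\geq2$, take $J_{n+1}=J_n$ whenever $G_{n+1}=G_n$.

For $j\geq1$, let $o_j\in\mathbb N\cup\{\infty\}$ be the order of $y_j$ modulo $\langle y_0,\dots,y_{j-1}\rangle$. Call $j$ \textit{free} if $o_j=\infty$. For an integer vector $f$, write $y^f=\prod y_j^{f_j}$. Each element of $A$ has a unique \textit{normal form} $f$, with $0\leq f_j<o_j$ for all non-free $j\geq1$. For such $j$, let $\rho_j$ be $o_j$ times the $j^{\text{th}}$ unit vector minus the normal form of $y_j^{o_j}$. The $\rho_j$ generate the group of \textit{relators}, that is, of vectors $f$ with $y^f=1$. Let $\|g\|$ be the largest value of $\sum_{j\geq1}|f_j|$ over the normal forms $f$ of the elements $\tau(g,\alpha)$. Put
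$$\kappa=\frac{c}{6q},\qquad\delta=\frac\kappa4,\qquad\eps=\frac{\kappa\delta}8,\qquad\eps_n=2^{-n}\eps.$$
Choose integers $M_n$ with $M_{n+1}\geq M_n/\delta$, where $M_n$ is sufficiently large in terms of $\eps_n$, $J_{n+1}$ and the $\rho_j$ with $j\leq J_{n+1}$. Finally, choose increasing finite sets $K_n\subseteq G_n$ with union $G$, such that $K_n$ contains
\begin{itemize}
\item every $g\in A_n$ with $\|g\|\leq M_{n+1}$ whose normal form has $f_0=0$;
\item if $n\geq2$, every $\gamma_\alpha y_1^{e_1}\cdots y_{J_n}^{e_{J_n}}$ with all $|e_j|\leq M_{n+1}$.
\end{itemize}
A quantity is called \textit{bounded} in step $n$ if it is bounded in terms of $n$ and these data, all of which are fixed before any twisting begins.

\subsection*{The inductive step}
At the start of step $n\geq1$ we have a bundle $W_n$ of length $H_n$, and $q$ cells loaded with $W_{n-1}$, with threshold $m_n$. For $l\leq n$ we also have a homomorphism $r_l:\Z^{J_l+1}\to\Z$ with $r_l(1,0,\dots,0)=1$. For $a\in A_l$, we write $r_l(a)$ for its value on the normal form of $a$. To begin, use the leaves to give $q$ cells words $W_0^\alpha$ of equal length, perform (a) below with $n=0$, and put $W_1=Q$. Step $n$ consists of the following, with $J=J_{n+1}$.

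\begin{enumerate}[(a)]
\item Using $W_n$ as sources, and a large $k$, load $q$ cells with $W_n$ and produce a bundle $Q={*}^bW_n^k{*}^{b'}$. This determines the threshold $m_{n+1}$.

\item Choose an integer $D_n>D_{n-1}$ (with $D_0=0$) such that
\begin{equation}\label{eq:D}
D_n\geq2\big(m_{n+1}+H_n+|r_n(\tau(g,\alpha))|\big)\qquad\text{for all $g\in K_n$ and all $\alpha$.}
\end{equation}
Then choose rapidly increasing integers $t_1,t_1',\dots,t_J,t_J'$. Every combination of them with bounded coefficients, not all zero, must exceed $2D_n+m_n+|r_{n-1}(f)|$ in absolute value, for every bounded $f$.

\item Stir the cells loaded with $W_{n-1}$ to obtain a bundle $Z_n$, whose length $L_n$ is much larger than all the numbers chosen so far. Also produce a bundle $Y_n={*}^bQ^k{*}^{b'}$ of length \textit{exactly} $L_n$. Since $L_n$ can be computed in advance, we do this before stirring. The number of new stars then has a bound independent of $L_n$.

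\item Let $(X,r)$ be either $(Z_n,r_{n-1})$ or $(Y_n,r_n)$, and let $\beta\in G/A$. For each of these $2q$ choices define a bundle $V_0$ by
$$V_0^\alpha=X^{\alpha\beta}\big[r(\tau(\gamma_\alpha,\beta))\big],$$
omitting the shift if $r$ is $r_0$ or $r_1$. Put $a_j=r(\tau(y_j,\beta))$ for the indices $j$ on which $r$ is defined; in particular $a_0=1$. For the remaining $j\leq J$, put $a_j=t_j$ if $X=Z_n$, and $a_j=0$ if $X=Y_n$. Write $a(f)=\sum_j f_ja_j$.

\item For $j=1,\dots,J$, form $V_j$ from $V_{j-1}$ as in Lemma \ref{lem:tie}, with $a=a_j$ and
$$(N,w)=\begin{cases}(M_n,\ t_j')&\text{if $j$ is free,}\\ \big(o_j,\ r_{n+1}(y_j^{o_j})\big)&\text{otherwise.}\end{cases}$$
Use the same $b=b_j$ and $k=k_j$ for all $2q$ bundles, so that their lengths remain equal. Define the value of $r_{n+1}$ on the $j^{\text{th}}$ unit vector to be the resulting number $R=R_j$. Note that $w$ involves only earlier values.

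\item Let $W_{n+1}^\alpha$ be the product of the $2q$ blocks ${*}^b(V_J^\alpha)^k{*}^{2b}$, with $k$ large. The order is the same for all $\alpha$, and the $q$ blocks coming from $Z_n$ are first.
\end{enumerate}

Lemma \ref{lem:operation} performs all of this with at most $4q^2+q$ cells in use at a time. The order in (f) is arranged by the choice of targets in (e).

Each exponent $k$, and the length $L_n$, is chosen after everything preceding it. We take it so large that the proportion of new stars, and the errors in \eqref{eq:follow} and in the statements about lying over, are at most $\eta_n$. This is required for all shifts which are bounded combinations of numbers already chosen, and for all $s$ in Lemma \ref{lem:tie}. Every estimate below concerning step $n$ combines a bounded number of such errors from steps $n-2,\dots,n+1$ with the total proportion of stars added in later steps. As the group data are already fixed, we can choose the $\eta_n$ in advance so that each combined error is at most $\eps_n$. We call such errors \textit{negligible}.

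\subsection*{The lengths}
Let $E_n^\alpha$ and $P_n^\alpha$ be the unions of the levels of $W_n^\alpha$ and $Z_n^\alpha$. These $2q$ sets are disjoint. Let $E_n$ and $P_n$ be their unions over $\alpha$. For a large $l$, choose the weights at the time $W_l$ is completed so that $\mu(E_l^\alpha)=1/q$ and all other weights vanish. Running Lemma \ref{lem:twist} backwards gives initial weights. By (a) and (f), up to negligible errors,
$$\mu(P_n^\alpha)\geq\frac{\mu(E_{n+1})}{2q},\qquad\mu(E_n^\alpha)\geq\frac{\mu(E_{n+1})}{2q}+\mu(P_{n+1}^\alpha)\qquad(n<l).$$
Let $x$ be a limit point of these initial weights as $l\to\infty$. All our twists are permitted for $x$, and $x$ defines the IET $T$. The iterates of $(u,v)\mapsto(u/2+v,u/2)$ carry $(1,0)$ towards $(2/3,1/3)$, and the total measure is one. Hence, up to negligible errors,
\begin{equation}\label{eq:areas}
\mu(E_n^\alpha)=\frac2{3q},\qquad\mu(P_n^\alpha)=\frac1{3q}.
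\end{equation}

Let $\PP_n$ be the partition into levels at the time $W_n$ is completed, and let $\PP_{-1}$ be the initial partition. By \eqref{eq:areas} the mesh of $\PP_n$ tends to zero. Therefore the pseudometrics
$$d_\chi(S,S')=\mu\{\chi\circ S\neq\chi\circ S'\},$$
where $\chi$ is a coloring, define the weak topology.

\subsection*{Properties of a step}
The following hold with negligible errors.

\begin{enumerate}[(T1)]
\item \textit{Any shift $s$ on $V_J$ lies over a random shift $m+a(e)$ on $V_0$, where $e_0=0$ and all $|e_j|<M_n$. The law of $(m,e)$ is the same for all $2q$ bundles.}

Apply Lemma \ref{lem:tie} for $j=J,\dots,1$. Put the accumulated terms $e_ja_j$ into $s'$. The rest of the shift is common to all the bundles; reduce it modulo their length and use it as $s$.

\item \textit{If $f$ is bounded and $|m|\leq D_n$, then the shift $m+r_{n+1}(f)$ on $V_J$ lies over}
\begin{equation}\label{eq:T2}
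m+a(e)+\sum_{j\text{ free}}\nu_jt_j'
\end{equation}
\textit{on $V_0$. Here $e$ and the $\nu_j$ are bounded, and $y^f=y^e\prod_{j\text{ free}}y_j^{\nu_jM_n}$.}

Apply Lemma \ref{lem:tie} for $j=J,\dots,1$, with $s$ equal to $R_j$ times the current $j^{\text{th}}$ coordinate, and all other terms in $s'$. Recall that $|V_{j-1}|$ divides $R_j$. A non-free $j$ subtracts $\nu_j\rho_j$ from the current vector. A free $j$ subtracts $\nu_jM_n$ from its $j^{\text{th}}$ coordinate and contributes $\nu_jt_j'$.

Call it a \textit{kick} if $\nu_j\neq0$ for some free $j$. Suppose that $f$ is a normal form. The non-free indices then change the free coordinates by amounts bounded in terms of the $\rho_j$ alone, which are negligible compared with $M_n$. Given these changes, the free $\nu_j$ are independent. So, with $\theta=\sum_{j\geq1}|f_j|/M_n$,
\begin{equation}\label{eq:kick}
\tfrac12\min(1,\theta)\leq\mathbb P(\text{kick})\leq\theta.
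\end{equation}

\item \textit{If $\rho$ is a bounded relator and $\chi$ is $\PP_n$-measurable, then the shift $r_{n+1}(\rho)$ does not change $\chi W_{n+1}$. The same follows for $\chi Y_{n+1}$ and $\chi Z_{n+2}$.}

By the triangle inequality it suffices to treat $\rho_j$. The shift $r_{n+1}(\rho_j)=|V_j|-b_j$ lies over $-b_j$ on $V_j$, and hence over $0$ on $V_{j-1}$.

\item \textit{Let $g\in G_{n-1}$ and let $e\in\Z^{J_{n-1}+1}$ be bounded, with $y^e=\tau(g,\alpha)$. The map $V_0^\alpha(i)\mapsto V_0^{g\alpha}(i+a(e))$ is the map}
$$X^{\alpha\beta}(i)\longmapsto X^{g\alpha\beta}\big(i+r(\tau(g,\alpha\beta))+r(\rho)\big)$$
\textit{for a bounded relator $\rho$.}

This is trivial if $g\in\langle z\rangle$. Otherwise the shift is $r(\tau(\gamma_{g\alpha},\beta))+a(e)-r(\tau(\gamma_\alpha,\beta))$. Expanding $\tau(g\gamma_\alpha,\beta)$ in two ways gives $\tau(\gamma_{g\alpha},\beta)\,\tau(y^e,\beta)=\tau(g,\alpha\beta)\,\tau(\gamma_\alpha,\beta)$, which proves the claim.
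\end{enumerate}

\subsection*{The action of $G$}
For $g\in G_{n-1}$ consider the permutation of levels
$$W_n^\alpha(i)\mapsto W_n^{g\alpha}\big(i+r_n(\tau(g,\alpha))\big),\qquad Z_n^\alpha(i)\mapsto Z_n^{g\alpha}\big(i+r_{n-1}(\tau(g,\alpha))\big).$$
By \eqref{eq:areas}, some $S_g^{(n)}\in\Aut(\mu)$ follows this rule outside a negligible set.

\begin{lem}\label{lem:compare}
If $g\in K_n\cap G_{n-1}$ and $\chi$ is $\PP_{n-2}$-measurable, then
$$d_\chi\big(S_g^{(n+1)},S_g^{(n)}\big)\leq\|g\|/M_n+\eps_n.$$
\end{lem}
\begin{proof}
The bundle $Z_{n+1}$ consists of long runs of $W_n$ and negligibly many stars, and the two maps use the same shifts there. This deals with $P_{n+1}$. On $E_{n+1}^\alpha$, apply (T2) in each block, with $m=0$ and $f$ the normal form of $\tau(g,\alpha)$. For $j>J_{n-1}$ we have $e_j=\nu_j=0$. If there is no kick, then $y^e=\tau(g,\alpha)$, so by (T4) the two maps differ by a shift $r(\rho)$ on $X$. This changes colors negligibly, by (T3) for steps $n-1$ and $n-2$. Now use \eqref{eq:kick}.
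\end{proof}

Thus $S_g^{(n)}$ converges in measure to a measure preserving map $S_g$. Under the hypotheses of the lemma,
\begin{equation}\label{eq:limit}
d_\chi\big(S_g,S_g^{(n)}\big)\leq2\|g\|/M_n+2\eps_n.
\end{equation}
The shifts defining $S_g^{(n)}S_h^{(n)}$ and $S_{gh}^{(n)}$ differ by the values of $r_n$ or $r_{n-1}$ on fixed relators. Hence $S_gS_h=S_{gh}$ by (T3). Clearly $S_1$ is the identity, and $S_z=T$ by \eqref{eq:follow}. Since $z$ is central, we have a homomorphism $G\to C_\mu(T)$.

\section{Proof of Theorem \ref{thm:discrete}}

The main point is that a kick cannot be mistaken for a small shift. Call a function $\psi$ on $P_n$ \textit{$\chi$-tame} if for each $\alpha$ there are $\alpha'$ and $|s|\leq D_n$ such that $\psi$ has the value $\chi Z_n^{\alpha'}(i+s)$ on the level $Z_n^\alpha(i)$, for all $i$. For example, $\chi$ itself is $\chi$-tame.

\begin{lem}\label{lem:kick}
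Let $\chi$ be a $\PP_n$-measurable coloring refining $\chi_0$, and let $\psi$ be $\chi$-tame on $P_n$. If $g\in K_n$ and $|m|\leq D_n$, then
$$\mu\big\{x\in P_n:\chi(S_g^{(n+1)}T^mx)\neq\psi(x)\big\}\geq\kappa\min(1,\|g\|/M_n)-\eps_n.$$
If moreover $g\in A\setminus A_{n-1}$, this measure is at least $\kappa-\eps_n$.
\end{lem}
\begin{proof}
Choose $\alpha$ so that the normal form $f$ of $\tau(g,\alpha)$ attains $\|g\|$. By \eqref{eq:follow}, the map $S_g^{(n+1)}T^m$ acts on $E_{n+1}^\alpha$ by the shift $m+r_{n+1}(f)$. Consider the $q$ blocks coming from $Z_n$, which have total measure $1/(3q)$. By \eqref{eq:T2}, the map there lies over a random shift between two words of $Z_n$ of the form
$$m+r_{n-1}(f')+\sum_{j>J_{n-1}}e_jt_j+\sum_{j\text{ free}}\nu_jt_j',$$
with $f'$ bounded. Suppose that some coefficient in the two sums is nonzero. By (b) and (c), the difference between this shift and any $|s|\leq D_n$ has absolute value in $[m_n,L_n/2]$. Lemma \ref{lem:stir}(2) then gives a disagreement with $\psi$ with conditional probability at least $c$. The first claim now follows from \eqref{eq:kick}.

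If $g\in A\setminus A_{n-1}$, then $\tau(g,\alpha)\notin A_{n-1}$, so the largest $j$ with $f_j\neq0$ exceeds $J_{n-1}$. Higher indices do not alter this coordinate. If $j$ is free, then $e_j+\nu_jM_n=f_j\neq0$. Otherwise $e_j\equiv f_j\not\equiv0\pmod{o_j}$. So some coefficient is always nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
\textit{Ergodicity.} Let $B$ be invariant, and let $\chi$ be a $\PP_n$-measurable function equal to $1_B$ outside a set of measure $o(1)$. Most points of $E_{n+1}^1$ pass through all its levels in $H_{n+1}$ steps, and $\chi=1_B$ along most of such an orbit segment. So all but $o(1)$ of the letters of $\chi W_{n+1}^1$ are equal. By (f) and \eqref{eq:areas}, their distribution is within $o(1)$ of the distribution of $\chi$ under $\mu$. Indeed, the first half of $W_{n+1}^1$ is distributed like $P_n$ and the second half like $E_n$, so it remains to know that $\chi$ has nearly the same distribution on these two sets. This holds because $\chi$ takes one and the same value on almost all of both halves. Hence $\mu(B)\in\{0,1\}$.

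\textit{Mild mixing.} Let $0<\mu(B)<1$. Then $\Delta=B\triangle T^{-1}B$ has positive measure. Given a large $m$, choose $n$ with $D_{n-1}<m\leq D_n$, and approximate $1_B$ by $\chi$ as above. We have $m\geq m_n$, and $m/L_n$ is negligible. Cut the words of $Z_n$ into intervals of length $130m$, and apply Lemma \ref{lem:stir}(1) in each. Let $F$ be the union of the levels at the positions $i'+m+j$. Then $\mu(F)\geq c$ and $\mu(F\triangle TF)=o(1)$. The mean ergodic theorem gives $\mu(F\cap\Delta)=\mu(F)\mu(\Delta)+o(1)$. Whenever $\chi$ changes between $i'+m+j$ and the next position, the words $\chi Z_n^\alpha$ and $\chi Z_n^\alpha[m]$ differ at $i+j$ or at $i'+j$. Therefore $\mu(B\triangle T^{-m}B)\geq c\mu(\Delta)/2-o(1)$.

\textit{Discreteness.} Write an element of $A$ as $gz^m$, where the normal form of $g$ has $f_0=0$. We claim that
\begin{equation}\label{eq:gap}
d_{\chi_0}(S_gT^m,\mathrm{id})\geq\kappa\delta/4\qquad\text{unless $g=1$ and $|m|\leq D_1$.}
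\end{equation}
Let $n\geq1$ be least such that $g\in A_n$ and $\|g\|\leq\delta M_{n+1}$. Then $g\in K_n$. Put $\theta=\min(1,\|g\|/M_n)$, so that $\|g\|/M_{n+1}\leq\delta\theta$. By \eqref{eq:limit},
$$d_{\chi_0}\big(S_gT^m,S_g^{(l+1)}T^m\big)\leq2\delta\theta+\eps\qquad\text{for all }l\geq n.$$

Suppose that $|m|\leq D_n$. Then $g\neq1$ and $n\geq2$. By the minimality of $n$, either $g\notin A_{n-1}$ or $\theta>\delta$. Lemma \ref{lem:kick}, with $\psi=\chi=\chi_0$, bounds the left side of \eqref{eq:gap} below by $\kappa-2\delta-2\eps$ in the first case, and by $(\kappa-2\delta)\theta-2\eps$ in the second. Both are at least $\kappa\delta/4$.

Suppose instead that $D_l<|m|\leq D_{l+1}$ for some $l\geq n$. The map $S_g^{(l+1)}T^m$ acts on $P_{l+1}^\alpha$ by the shift $m+r_l(\tau(g,\alpha))$. By \eqref{eq:D} and (c), its absolute value lies in $[m_{l+1},L_{l+1}/2]$. Lemma \ref{lem:stir}(2) gives the lower bound $c/3-2\delta-2\eps\geq\kappa\delta/4$. This proves \eqref{eq:gap}.

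Since $T$ has infinite order, the homomorphism is injective on $A$, and the image of $A$ is discrete and hence closed. It has finite index in the image of $G$, which is therefore discrete as well.

\textit{Injectivity.} Let $g\notin A$, and let $l$ be large. Let $\chi$ have the value $\alpha$ on $E_l^\alpha$, and one further value outside $E_l$. The proof of Lemma \ref{lem:compare} used its hypothesis on $\chi$ only to know that relators change $\chi Y_n$ and $\chi Z_n$ negligibly. For our $\chi$ this holds for every $n\geq l$. Indeed, $\chi$ is constant on each word of $Y_l$, $Z_l$ and $Z_{l+1}$ apart from negligibly many letters, and (T3) covers the other cases. So \eqref{eq:limit} holds with $n=l$, and $S_g$ maps most of $E_l^\alpha$ into $E_l^{g\alpha}$. Hence $S_g\neq\mathrm{id}$.
\end{proof}

\section{Proof of Theorem \ref{thm:dense}}

Fix $S\in C_\mu(T)$ and a coloring $\chi$ refining $\chi_0$. We must find elements of $G$ whose images are arbitrarily $d_\chi$-close to $S$. In this section $o(1)$ refers to $n\to\infty$, at a rate which may depend on $S$ and $\chi$.

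\begin{lem}\label{lem:preserve}
$\mu(E_n\triangle S^{-1}E_n)=o(1)$.
\end{lem}
\begin{proof}
Put $H=H_n$, so that $m_n\leq H$ and $H/L_n$ is negligible. Let
$$\Delta=\{\chi_0\circ T^H\neq\chi_0\},\qquad\varphi=\frac1{130H}\sum_{0\leq i<130H}1_\Delta\circ T^i.$$
By Lemma \ref{lem:stir}(2) and \eqref{eq:follow}, we have $\varphi\geq c$ on $P_n$ outside a set of measure $o(1)$.

On the other hand, $S^{-1}\Delta=\{\chi_0\circ S\circ T^H\neq\chi_0\circ S\}$. The function $\chi_0\circ S$ agrees with a $\PP_n$-measurable one outside measure $o(1)$, and $T^H$ returns most points of $E_n$ to their own level. Thus $\mu(E_n\cap S^{-1}\Delta)=o(1)$. Also $\mu(E_n\triangle T^iE_n)=o(1)$ uniformly for $0\leq i<130H$. It follows that $\int_{E_n}\varphi\circ S\,d\mu=o(1)$, and so $\mu(E_n\cap S^{-1}P_n)=o(1)$. Now use \eqref{eq:areas}.
\end{proof}

Let $\chi'=\chi_n'$ be a $\PP_{n-2}$-measurable coloring equal to $\chi\circ S$ outside a set of measure $o(1)$. The next lemma is the classical approximation of a commuting map by a shift along a tower; compare \cite{CS,King86}.

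\begin{lem}\label{lem:shift}
Let $n-2\leq l\leq n+1$. For each $\alpha$ there are $\alpha'$ and $s=o(H_l)$ such that
$$\bar d(\chi'W_l^\alpha,\chi W_l^{\alpha'}[s])=o(1)\qquad\text{and}\qquad\bar d(\chi'Z_{l+1}^\alpha,\chi Z_{l+1}^{\alpha'}[s])=o(1).$$
\end{lem}
\begin{proof}
By Lemma \ref{lem:preserve}, \eqref{eq:follow} and Markov's inequality, there is $x\in E_l^\alpha$ with the following properties. The point $Sx$ lies in some $E_l^{\alpha'}$. Both $x$ and $Sx$ advance through the levels for $H_l$ steps. For all but $o(H_l)$ of the points $T^ix$ with $0\leq i<H_l$, we have $\chi'=\chi\circ S$ and $1_{E_{l-1}}=1_{E_{l-1}}\circ S$.

Let $s$ be the position of $Sx$ minus the position of $x$, reduced so that $|s|\leq H_l/2$. The first estimate follows because $ST^ix=T^iSx$. The second follows because $Z_{l+1}$ consists of long runs of $W_l$. By (f), the set $E_{l-1}$ occupies the second half of each word of $W_l$, up to a negligible error. The shift $s$ nearly preserves this half, so $s=o(H_l)$.
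\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Let $n\to\infty$ through the values for which $G_{n-1}=G_{n+1}$. Apply Lemma \ref{lem:shift} with $l=n+1$ and $\alpha=1$. Since $s=o(H_{n+1})$, the shift keeps most positions in their own block. So for each of the $2q$ bundles in step $n$,
$$\bar d(\chi'V_J^1,\chi V_J^{\alpha'}[s])=o(1).$$
Sum over these bundles, and use (T1) and \eqref{eq:average}. There is a single outcome $(m,e)$ such that, for all of them,
$$\bar d\big(\chi'V_0^1,\chi V_0^{\alpha'}[m+a(e)]\big)=o(1).$$
Put $g=\gamma_{\alpha'}y^e$. Then $g\in K_{n-1}$ and $\tau(g,1)=y^e$. By (T4) and (T3), for every $\beta$,
\begin{align}
\bar d\big(\chi'Z_n^\beta,\ \chi Z_n^{g\beta}[m+r_{n-1}(\tau(g,\beta))]\big)&=o(1),\label{eq:onZ}\\
\bar d\big(\chi'Y_n^\beta,\ \chi Y_n^{g\beta}[m+r_n(\tau(g,\beta))]\big)&=o(1).\label{eq:onY}
\end{align}

We first bound $m$. By Lemma \ref{lem:shift} with $l=n-1$, the word $\chi'Z_n^1$ is also $o(1)$-close to some $\chi Z_n^{\alpha''}[s']$ with $|s'|\leq H_{n-1}$. Compare this with \eqref{eq:onZ}. By Lemma \ref{lem:stir}(2), the number $m+r_{n-1}(\tau(g,1))-s'$ is within $m_n$ of $L_n\Z$ when $n$ is large. Since $Z_n$ and $Y_n$ both have length $L_n$, we may change $m$ by a multiple of $L_n$ in both \eqref{eq:onZ} and \eqref{eq:onY}. By \eqref{eq:D}, we may therefore assume that $|m|\leq D_{n-1}$.

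The shift in \eqref{eq:onY} is now negligible compared with the runs of $W_n$ in $Y_n$. So \eqref{eq:onY} holds with $W_n$ in place of $Y_n$. Together with \eqref{eq:onZ}, \eqref{eq:follow} and \eqref{eq:areas}, this gives
\begin{equation}\label{eq:close}
d_\chi\big(S,S_g^{(n)}T^m\big)=o(1).
\end{equation}

Finally we bound $\|g\|$. By Lemma \ref{lem:shift} with $l=n-2$, the function $\chi\circ S$ agrees on $P_{n-1}$ with a $\chi$-tame function, outside a set of measure $o(1)$. Lemma \ref{lem:kick} for step $n-1$, combined with \eqref{eq:close}, shows that $\|g\|/M_{n-1}=o(1)$. Then \eqref{eq:limit} gives $d_\chi(S_gT^m,S_g^{(n)}T^m)=o(1)$. Hence $d_\chi(S,S_{gz^m})=o(1)$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BernRoots} D. Bernazzani, \textit{Most interval exchanges have no roots}, arXiv:1602.02613.

\bibitem{Bern} D. Bernazzani, \textit{Centralizers in the group of interval exchange transformations}, arXiv:1608.07258.

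\bibitem{CS} R. V. Chacon and T. Schwartzbauer, \textit{Commuting point transformations}, Z. Wahrscheinlichkeitstheorie Verw. Gebiete \textbf{11} (1969), 277--287.

\bibitem{DU} V. Delecroix and C. Ulcigrai, \textit{Diagonal changes for surfaces in hyperelliptic components}, Geom. Dedicata \textbf{176} (2015), 117--174.

\bibitem{dJ78} A. del Junco, \textit{A simple measure-preserving transformation with trivial centralizer}, Pacific J. Math. \textbf{79} (1978), 357--362.

\bibitem{dJ83} A. del Junco, \textit{A family of counterexamples in ergodic theory}, Israel J. Math. \textbf{44} (1983), 160--188.

\bibitem{FZ} S. Ferenczi and L. Q. Zamboni, \textit{Structure of $k$-interval exchange transformations: induction, trajectories, and distance theorems}, J. Anal. Math. \textbf{112} (2010), 289--328.

\bibitem{IP} I. M. Isaacs and D. S. Passman, \textit{Groups with representations of bounded degree}, Canad. J. Math. \textbf{16} (1964), 299--309.

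\bibitem{King86} J. King, \textit{The commutant is the weak closure of the powers, for rank-1 transformations}, Ergodic Theory Dynam. Systems \textbf{6} (1986), 363--384.

\bibitem{King88} J. King, \textit{Joining-rank and the structure of finite rank mixing transformations}, J. Anal. Math. \textbf{51} (1988), 182--227.

\bibitem{KT} J. King and J.-P. Thouvenot, \textit{A canonical structure theorem for finite joining-rank maps}, J. Anal. Math. \textbf{56} (1991), 211--230.

\bibitem{KL} J. Kwiatkowski and Y. Lacroix, \textit{Finite rank transformation and weak closure theorem}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{38} (2002), 155--192.

\bibitem{Novak} C. F. Novak, \textit{Discontinuity-growth of interval-exchange maps}, J. Mod. Dyn. \textbf{3} (2009), 379--405.

\bibitem{Os} V. I. Oseledets, \textit{On the spectrum of ergodic automorphisms}, Dokl. Akad. Nauk SSSR \textbf{168} (1966), 1009--1011.

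\bibitem{Passman} D. S. Passman, \textit{The Algebraic Structure of Group Rings}, Wiley, New York, 1977.

\bibitem{Penner} R. C. Penner, \textit{A construction of pseudo-Anosov homeomorphisms}, Trans. Amer. Math. Soc. \textbf{310} (1988), 179--197.

\bibitem{Veech} W. A. Veech, \textit{The metric theory of interval exchange transformations I. Generic spectral properties}, Amer. J. Math. \textbf{106} (1984), 1331--1359.

\end{thebibliography}

\end{document}
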